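\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}

\title{Pointwise derivatives of the $L^p$-cosine transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $p>0$ not be an even integer, let $f\in L^q(\Sn)$, $1\le q\le\infty$, and put
$$T_pf(x)=\int_{\Sn}|\ip{x}{\xi}|^pf(\xi)\,d\xi,\qquad x\in\R^n.$$
For all $n$, $p$, $q$ and every order $s$ we determine the largest possible Hausdorff dimension of the set of directions at which the H\"older exponent of $T_pf$ is at most $s$. A generic $f$ attains all these bounds simultaneously. For continuous $f$ the dimension is $2(s-p)-1$ when $p+1\le s\le p+n/2$. For $1<q<2$ and $n\ge3$ it is a discontinuous function of $s$. The corresponding problem for derivatives of integer order is solved as well, endpoints included. As an application we find how large the set of normals can be at which the convex body with support function $(T_pf)^{1/p}$ has no radii of curvature.
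\end{abstract}

\section{Introduction}

The support function of a centered zonoid in $\R^n$ is the cosine transform of a positive measure on the sphere. More generally, for $p\ge1$ the norms of the $n$-dimensional subspaces of $L^p$ are the $p$-th roots of the \emph{$L^p$-cosine transforms}
$$T_p\mu(x)=\int_{\Sn}|\ip{x}{\xi}|^p\,d\mu(\xi)$$
of positive measures; see \cite{Kold,Schneider}. Questions about the smoothness and curvature of the associated convex bodies are therefore questions about the derivatives of $T_p\mu$. When $p$ is an even integer, $T_p\mu$ is a polynomial. We exclude this case, and take $\mu$ to have a density $f$, not necessarily positive.

Martinez-Maure \cite{MM} proved that $T_1f$ is of class $C^2$ away from the origin if $f$ is continuous. Lonke \cite{Lonke} extended this to higher $p$. He showed that $T_pf\in C^{p+1}$ for odd $p$ and continuous $f$, and that for $p>1$ and bounded $f$ the derivatives of even order less than $p+1$ exist and are continuous. He deduced that $(T_pf)^{1/p}$ is the support function of a body of class $C^2_+$ when $p>1$ and $f$ is positive and bounded.

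On average $T_pf$ is much smoother than this. For $1<q<\infty$ the transform maps $L^q(\Sn)$ into the $L^q$-Sobolev space of order
$$\sigma=p+\frac n2-(n-2)\Big|\frac1q-\frac12\Big|,$$
and this order is optimal; see Strichartz \cite{Strichartz}, Rubin \cite{Rubin} and the survey \cite{OPR}. So there is a range of orders in which derivatives exist in most directions but not in all, and one asks how large the exceptional set can be. If $\sigma>(n-1)/q$, a function in this Sobolev space has H\"older exponent at most $s$ on a set of dimension at most $n-1-q(\sigma-s)$. Jaffard \cite{Jaffard} showed that equality holds for a generic element of the Sobolev space. But the image of $T_p$ is in general a much smaller space, and his theorem says nothing about its elements beyond the upper bound.

In this paper we determine the exact size of the exceptional sets, for all $n\ge2$, $p>0$, $1\le q\le\infty$ and all orders. For example, the cosine transform of a continuous function is $m$ times differentiable outside a set of directions of dimension at most $2m-3$, for $3\le m\le n/2+1$. This dimension is attained, and for larger $m$ the transform of a generic function is nowhere $m$ times differentiable. For $q\ge2$ our upper bound is the one predicted by the Sobolev spaces, and the main point is that it is attained. For $1<q<2$ and $n\ge3$ the Sobolev prediction is false. With $s=p+a$ and $1/q+1/r=1$, it reads $qa-1+(2-q)(n-1)$, whereas the true value is
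$$qa-1+(2-q)\min\{\lfloor ar\rfloor,\,n-1\}.$$
This function has jumps, so it is not the minimum of any family of affine bounds of Sobolev type.

The upper bound for $q<2$ is tied to the integrability of projections of Frostman measures, studied by D\k{a}browski, Orponen and Villa \cite{DOV} and recently by Yi \cite{Yi}. The closest earlier result is Yi's estimate for a single frequency piece of a Frostman measure at the critical exponent (see (1.17) and Theorem~1.8 in \cite{Yi}). It is essentially the case $\delta=\rho$, $\mu=\nu$ of inequality (\ref{critical}) below, and we do not claim that case as new. Pointwise differentiability calls for a maximal estimate with two independent scales, which we prove in full. Projection onto planes of intermediate dimension and the expansion of moments in terms of simplices are also used in \cite{Yi}; the latter device goes back to Drury \cite{Drury}. Product sets like those in Section~4 occur in the examples of \cite{DOV,Yi}, and the category argument follows the pattern of \cite{Jaffard}.

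Section~2 states the two main theorems and reduces their upper bounds to the maximal estimate, which is proved in Section~3. Section~4 shows that the bounds are attained, and Section~5 contains the geometric application.

\section{Pointwise differentiation of the $L^p$-cosine transform}

Throughout, $n\ge2$, $d=n-1$, $p>0$ is not an even integer, $1\le q\le\infty$ and $1/q+1/r=1$. Let $X_q$ be the space of even functions in $L^q(\Sn)$ if $q<\infty$, and let $X_\infty$ be the space of even continuous functions. A property holds for \emph{generic} $f\in X_q$ if it holds outside a set of first category. Hausdorff dimension is denoted by $\dim$.

A function $H$ is \emph{$C^s$ at $u$} if $H(x)-P(x)=O(|x-u|^s)$ as $x\to u$ for some polynomial $P$. It is \emph{$m$ times differentiable at $u$} if $H(x)-P(x)=o(|x-u|^m)$ for some polynomial $P$. For $u\in\Sn$ put
$$\gamma_f(u)=\sup\{s:\ T_pf\text{ is $C^s$ at }u\}.$$
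Let $a_-=1/r$, and let $a_+=n/2$ if $q>2$ and $a_+=d/r+1/q$ if $q\le2$. For $a_-\le a\le a_+$ define
\begin{equation}\label{defD}
D(a)=\begin{cases}
qa-1+(2-q)\min\{\lfloor ar\rfloor,d\},& q\le2,\\
1+q(a-1),& q>2,\ a<1,\\
2a-1,& q>2,\ a\ge1.
\end{cases}
\end{equation}
For $q=1$ the minimum is read as $d$. The function $D$ is strictly increasing and right-continuous, and $D(a_+)=d$.

\begin{thrm}\label{main}
If $f\in L^q(\Sn)$, then $\gamma_f\ge p+a_-$ everywhere, and
\begin{equation}\label{upper}
\dim\{u\in\Sn:\gamma_f(u)\le p+a\}\le D(a),\qquad a_-\le a\le a_+.
\end{equation}
For generic $f\in X_q$ one has $\gamma_f\le p+a_+$ everywhere, and for every $a\in[a_-,a_+]$ the set $\{u\in\Sn:\gamma_f(u)=p+a\}$ is nonempty and has dimension exactly $D(a)$.
\end{thrm}

The H\"older exponent does not decide whether a derivative of critical order exists, so integer orders get a statement of their own. It shows in particular that at the order $p+a_-$ differentiability everywhere holds only for $q=1$ and for continuous functions.

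\begin{thrm}\label{integer}
Let $m$ be a positive integer, $a=m-p$, and let $Z_m(f)$ be the set of $u\in\Sn$ at which $T_pf$ is not $m$ times differentiable.

{\rm(i)} If $a<a_-$, or if $a=a_-$ and $q=1$, then $T_pf\in C^m(\R^n\setminus\{0\})$ for all $f\in L^q(\Sn)$, and for $|\alpha|=m$
\begin{equation}\label{formula}
\partial^\alpha T_pf(x)=\prod_{i=0}^{m-1}(p-i)\int_{\Sn}|\ip{x}{\xi}|^{p-m}(\operatorname{sgn}\ip{x}{\xi})^m\xi^\alpha f(\xi)\,d\xi.
\end{equation}
If $a=a_-$ and $q=\infty$, then $T_pf\in C^m(\R^n\setminus\{0\})$ for all $f\in X_\infty$.

{\rm(ii)} In all other cases with $a\le a_+$, one has $\dim Z_m(f)\le D(a)$ for all $f\in L^q(\Sn)$. For generic $f\in X_q$ the set $Z_m(f)$ is nonempty and has dimension $D(a)$.

{\rm(iii)} If $a>a_+$, then $Z_m(f)=\Sn$ for generic $f\in X_q$.
\end{thrm}

For the proofs we write $D(a)=k+\theta$, where $k$ is an integer, as follows.
\begin{itemize}
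\item[(A)] If $q\le2$, let $k=\min\{\lfloor ar\rfloor,d\}-1$. If $q>2$ and $a<1$, let $k=0$. Then $0\le\theta\le1$ and
$$a=\frac{k+1}{r}+\frac\theta q.$$
If $q\le2$ and $k<d-1$, then moreover $\theta<q-1$.
\item[(B)] If $q>2$ and $a\ge1$, let $k=0$. Then $1\le\theta\le d$ and $a=(1+\theta)/2$.
\end{itemize}
A small increase of $a$ changes neither the case nor $k$, and it increases $\theta$ continuously.

We write $A\lesssim B$ for $A\le CB$, and $A\lessapprox B$ for $A\le C(\log(2/\rho))^CB$, where $C$ is independent of the scales involved. A number is \emph{dyadic} if it belongs to $\{1,1/2,1/4,\dots\}$.

Put $U_f(y)=T_pf(y,-1)$ for $y\in\R^d$. By homogeneity, $T_pf$ has the same pointwise regularity at $(y,-1)/|(y,-1)|$ as $U_f$ has at $y$, and we also write $\gamma_f(y)$ for this exponent. Since $T_p$ commutes with rotations, it suffices to work with $y$ in a fixed ball or cube. The function $\gamma_f$ is Borel. Indeed, for fixed $s$ and $L$, the set of $y$ such that $|U_f(y+v)-P(v)|\le L|v|^s$ for $|v|\le1$, with some $P$ of degree at most $s$ and coefficients bounded by $L$, is closed.

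The substitution $\xi=(\omega,z)/\sqrt{1+z^2}$ gives
$$U_f(y)=\int_{\Sp^{d-1}}\int_\R|\ip{y}{\omega}-z|^pF(\omega,z)\,dz\,d\omega,\qquad F=(1+z^2)^{-\frac{n+p}2}f(\xi).$$
Here $F\in L^q$ and $(1+|z|)^pF\in L^1$. Choose $\Phi\in C^\infty(\R)$ with $\Phi(t)=|t|^p$ for $|t|\ge1$ and $\int t^i(\Phi(t)-|t|^p)\,dt=0$ for $0\le i\le n$. Then $\psi(t)=2^{-p}\Phi(2t)-\Phi(t)$ belongs to the class $\Psi$ of real smooth functions supported in $[-1,1]$ whose moments of order at most $n$ vanish. This class is closed under differentiation. By telescoping, $|t|^p=\Phi(t)+\sum_\delta\delta^p\psi(t/\delta)$ uniformly, where $\delta$ runs over the dyadic numbers. Hence $U_f$ differs by a smooth function from $\sum_\delta\delta^pS_\delta F$, where
$$S_\delta F(y)=\int_{\Sp^{d-1}}\int_\R\psi\Big(\frac{\ip{y}{\omega}-z}{\delta}\Big)F(\omega,z)\,dz\,d\omega.$$

A probability measure $\nu$ on the unit ball of $\R^d$ is \emph{$t$-Frostman} if $\nu(B(y,\tau))\lesssim\tau^t$ for all $y$ and $\tau$. By Frostman's lemma \cite[Chapter 8]{Mattila}, a Borel subset of the ball with positive $\Hs^t$ measure carries such a measure.

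\begin{prop}\label{maximal}
Let $a\in[a_-,a_+]$ be such that $\theta>0$, let $\nu$ be $D(a)$-Frostman, and let $\psi\in\Psi$. Then for dyadic $\delta\le\rho$,
$$\int\sup_{B(y,\rho)}|S_\delta F|\,d\nu(y)\lessapprox\rho^a\|F\|_q.$$
\end{prop}

\begin{proof}[Proof of the first sentence of Theorem \ref{main}]
Let $s>0$ not be an integer. Suppose that at a point $y$, for all dyadic $\rho$ and all $|\alpha|\le\lfloor s\rfloor+1$,
\begin{equation}\label{twomicro}
\sum_{\delta\le\rho}\delta^{p+|\alpha|}\sup_{B(y,\rho)}|\partial^\alpha S_\delta F|\lesssim\rho^s.
\end{equation}
We claim that $U_f$ is $C^s$ at $y$. Taking $\rho=\delta$ gives $\delta^p|\partial^\alpha S_\delta F|\lesssim\delta^{s-|\alpha|}$ on $B(y,\delta)$. So if $P_\delta$ is the Taylor polynomial of $\delta^pS_\delta F$ at $y$ of degree $\lfloor s\rfloor$, the series $\sum P_\delta$ converges. On $B(y,\rho)$, Taylor's theorem and (\ref{twomicro}) give
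\begin{align*}
\sum_\delta|\delta^pS_\delta F-P_\delta|&\lesssim\sum_{\delta>\rho}\delta^{s-\lfloor s\rfloor-1}\rho^{\lfloor s\rfloor+1}+\rho^s+\sum_{\delta\le\rho}\sum_{i=0}^{\lfloor s\rfloor}\delta^{s-i}\rho^i\lesssim\rho^s.
\end{align*}
This proves the claim.

Note that $\delta^{|\alpha|}\partial^\alpha S_\delta F$ has the same form as $S_\delta F$, with $\psi^{(|\alpha|)}$ and $\omega^\alpha F$ in place of $\psi$ and $F$. By H\"older's inequality it is $O(\delta^{1/r})$. Thus (\ref{twomicro}) holds at every $y$ if $s\le p+a_-$, and so $\gamma_f\ge p+a_-$.

Suppose that (\ref{upper}) fails for some $a$. Then $a<a_+$. After a rotation we find $a'>a$ with $\theta(a')>0$, and a $D(a')$-Frostman measure $\nu$ carried by $\{\gamma_f\le p+a\}$. Choose a non-integer $s$ with $p+a<s<p+a'$. Let $\Sigma_\rho(y)$ denote the left side of (\ref{twomicro}). Since $p>0$, Proposition~\ref{maximal} gives $\int\Sigma_\rho\,d\nu\lessapprox\rho^{p+a'}$. Therefore $\sum_\rho\rho^{-s}\Sigma_\rho$ is finite $\nu$-almost everywhere. So $\gamma_f\ge s$ holds $\nu$-almost everywhere, a contradiction.
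\end{proof}

\begin{proof}[Proof of Theorem \ref{integer}(i)]
The last assertion is \cite[Theorem 2.1]{Lonke}. In the other cases $p-m>-1$, so the $m$-th distributional derivative of $|t|^p$ is the locally integrable function $\prod_{i<m}(p-i)\,|t|^{p-m}(\operatorname{sgn}t)^m$. By Fubini's theorem, (\ref{formula}) holds in the sense of distributions, and it remains to see that its right side is continuous for $x\ne0$. If $q=1$, then $m\le p$ and dominated convergence applies. If $q>1$, then $(p-m)r>-1$, so $|\ip{x}{\cdot}|^{p-m}(\operatorname{sgn}\ip{x}{\cdot})^m$ belongs to $L^r(\Sn)$. It depends continuously on $x$ in that space, because rotations act continuously on $L^r$.
\end{proof}

\section{The maximal estimate}

For a finite signed measure $\mu$ on $\R^\ell$, $1\le\ell\le d$, put
$$S_\delta^*\mu(\omega,z)=\int\psi\Big(\frac{\ip{y}{\omega}-z}{\delta}\Big)\,d\mu(y),\qquad(\omega,z)\in\Sp^{\ell-1}\times\R.$$
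Below, $Q$ runs over a partition of $\R^\ell$ into grid cubes of side $\rho$.

\begin{lem}\label{cubes}
If $\mu$ is supported in $B(0,2)$, $\delta\le\rho$ and $2\le s\le\infty$, then
$$\|S_\delta^*\mu\|_s\lesssim\rho^{\frac1s-(\ell-1)(1-\frac2s)}\Big(\sum_Q|\mu|(Q)^s\Big)^{1/s},$$
with the usual interpretation for $s=\infty$.
\end{lem}

\begin{proof}
A slab of width $2\delta$ meets $\lesssim\rho^{1-\ell}$ cubes inside $B(0,2)$, which gives the case $s=\infty$. Next, $|\hat\psi(\tau)|^2\lesssim|\tau|^{\ell-1}(1+\tau^2)^{-\ell}$. By Plancherel's theorem in $z$ and polar coordinates,
\begin{align*}
\|S_\delta^*\mu\|_2^2&=c\,\delta^2\int_{\R^\ell}|\hat\psi(\delta|\zeta|)|^2|\zeta|^{1-\ell}|\hat\mu(\zeta)|^2\,d\zeta\\
&\lesssim\delta^{\ell+1}\int_{\R^\ell}\frac{|\hat\mu(\zeta)|^2\,d\zeta}{(1+\delta^2|\zeta|^2)^\ell}
=\delta\iint\mathcal K\Big(\frac{y-y'}\delta\Big)\,d\mu(y)\,d\mu(y').
\end{align*}
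Here $\mathcal K$ is the Fourier transform of $(1+|\zeta|^2)^{-\ell}$, which is bounded and rapidly decreasing. As $\delta\le\rho$, the last expression is $\lesssim\rho\sum_Q|\mu|(Q)^2$. For the remaining $s$, apply the Riesz--Thorin theorem to the map $(c_Q)\mapsto S_\delta^*\big(\sum_Qc_Q\,\mu|_Q/|\mu|(Q)\big)$, omitting the cubes with $|\mu|(Q)=0$.
\end{proof}

When $q<2$ it is wasteful to apply this lemma with $\ell=d$. We shall first project onto a random subspace of a suitable dimension. By a \emph{random projection} $V:\R^d\to\R^\ell$ we mean the first $\ell$ rows of a Haar distributed orthogonal matrix. For orthonormal vectors $u_i$ and numbers $\eps_i>0$,
\begin{equation}\label{smallball}
\mathbb P\big(|Vu_i|\le\eps_i\text{ for all }i\big)\lesssim\prod_i\min\{1,\eps_i\}^\ell.
\end{equation}
Indeed, this is clear for a standard Gaussian matrix $G$ in place of $V$. One can write $G=(GG^T)^{1/2}V$ with independent factors, and the first factor is a contraction with positive probability.

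In the next two lemmas $\nu$ is $t$-Frostman, where $t=N-1+\theta$, $N$ is an integer with $1\le N\le d$, and $0<\theta<1$. Put
$$j=\lfloor1/\theta\rfloor,\qquad b=\min\{j,N\},\qquad\ell=N+1-b.$$
Let $J\in\{j,j+1\}$. For a tuple $X=(x_0,\dots,x_J)$ in the unit ball, let $\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of the matrix with columns $x_1-x_0,\dots,x_J-x_0$, followed by zeros. Let $w_i(X)$ be the least dyadic number not smaller than $\max\{\rho,\lambda_i/(2\sqrt{j+1})\}$. Thus $w_i(X)$ is comparable to $\rho+\lambda_i$, and it does not increase when $X$ is projected. We write $\nu^{J+1}$ for the product measure.

\begin{lem}\label{simplices}
For dyadic numbers $w_1\ge\dots\ge w_{b+1}\ge\rho$,
$$\nu^{J+1}\{X:w_i(X)\le w_i,\ i\le b+1\}\lessapprox(w_1\cdots w_b)^\ell\,w_b^{\theta J-1}\,w_{b+1}^{(\ell-1)(J-j)}.$$
\end{lem}

\begin{proof}
\emph{Step 1: reduction to $\R^N$.} Let $\Pi:\R^d\to\R^N$ be a random projection. By (\ref{smallball}) and $t<N$, for every $x$,
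$$\E\,\nu\{y:|\Pi(y-x)|\le\tau\}\lesssim\int\min\{1,\tau/|y-x|\}^N\,d\nu(y)\lesssim\tau^t.$$
Let $G_\Pi$ be the set of $x$ such that $\nu\{y:|\Pi(y-x)|\le\tau\}\le C\log(2/\rho)\,\tau^t$ for all dyadic $\tau\ge\rho$. If $C$ is large, Markov's inequality shows that every fixed tuple $X$ lies in $G_\Pi^{J+1}$ with probability at least $1/2$. Let $\sigma$ be the image of $\nu|_{G_\Pi}$ under $\Pi$. It has mass at most $1$, and
\begin{equation}\label{sigma}
\sigma(B(x,\tau))\lessapprox\tau^t\qquad(x\in\R^N,\ \tau\ge\rho).
\end{equation}
Since $w_i(\Pi X)\le w_i(X)$, the quantity to be estimated is at most $2\,\E P$, where $P=\sigma^{J+1}\{X:w_i(X)\le w_i,\ i\le b+1\}$. We fix $\Pi$ and estimate $P$.

\emph{Step 2: boxes.} Let $L=\min\{J,N\}$, so that $L\in\{b,b+1\}$. Put $v_i=w_{\min\{i,L\}}$ for $i\le N$, and $A=\operatorname{diag}(v_1,\dots,v_N)$. Take a positive Schwartz function $\phi$ on $\R^N$ with $\hat\phi$ supported in the unit ball. For $O\in O(N)$ put $\phi_O(x)=(\det A)^{-1}\phi(A^{-1}Ox)$.

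If $X$ is counted in $P$, the singular value decomposition gives $O_0\in O(N)$ with $|A^{-1}O_0(x_l-x_0)|\lesssim1$ for all $l$. The same bound holds for $O=e^SO_0$ whenever $S$ is skew-symmetric and $|S_{ii'}|\le c\,v_{i'}/v_i$ for $i<i'$, because $A^{-1}SA$ is then bounded. For small $c$ these $O$ have Haar measure $\gtrsim\prod_{i<i'}v_{i'}/v_i=\prod_iv_i^{2i-N-1}$. For each of them $\int\prod_{l=0}^J\phi_O(x-x_l)\,dx\gtrsim(\det A)^{-J}$. Integrating over $X$ and $O$, we obtain
\begin{equation}\label{box}
P\lesssim\prod_{i=1}^Nv_i^{N+J+1-2i}\int\|\sigma*\phi_O\|_{J+1}^{J+1}\,dO.
\end{equation}
If $L<N$, then $L=J$, and the exponents with $i>L$ add up to zero. So the product in (\ref{box}) equals $\prod_{i\le L}w_i^{N+J+1-2i}$.

Let $\sigma=\sum_\tau\sigma_\tau$ be a Littlewood--Paley decomposition, with $\tau$ dyadic. The frequencies of $\sigma_\tau$ lie in $1/(2\tau)\le|\zeta|\le2/\tau$ for $\tau<1$, and in $|\zeta|\le2$ for $\tau=1$. As $\hat\phi_O$ is supported in $\{|AO\zeta|\le1\}$, only the terms with $\tau\ge w_L$ contribute to $\sigma*\phi_O$. For these, (\ref{sigma}) gives $\|\sigma_\tau\|_\infty\lessapprox\tau^{\theta-1}$. Since $\|\sigma_\tau\|_1\lesssim1$, also $\|\sigma_\tau\|_2^2\lessapprox\tau^{\theta-1}$. Now apply Plancherel's theorem, and (\ref{smallball}) to the random unit vector $O\zeta/|\zeta|$. This gives
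$$\int\|\sigma_\tau*\phi_O\|_2^2\,dO\lessapprox\tau^{\theta-1}\prod_{i\le L}\min\{1,\tau/w_i\}.$$
Together with $\|\sigma_\tau*\phi_O\|_\infty\lessapprox\tau^{\theta-1}$ and (\ref{box}), it yields
\begin{equation}\label{box2}
P\lessapprox\prod_{i\le L}w_i^{N+J+1-2i}\ \max_{w_L\le\tau\le1}\ \tau^{(\theta-1)J}\prod_{i\le L}\min\{1,\tau/w_i\}.
\end{equation}

\emph{Step 3: the exponents.} Bound the minima with $i<b$ by $\tau/w_i$, and the one with $i=b+1$, if present, by $1$. The dependence on $\tau$ is then $\tau^e\min\{1,\tau/w_b\}$, where $e=(\theta J-1)-(J-b)$. We have $e\le0$, since $\theta j\le1$ and $\theta(j+1)<2$. If $L=b+1$, then $J=j+1=b+1$, and so $e=\theta J-2\ge-1$. In both cases $L=b$ and $L=b+1$, the maximum over $w_L\le\tau\le1$ is therefore $w_b^e$.

In the resulting bound, $w_i$ with $i<b$ has exponent $N+J-2i\ge\ell$. The exponent of $w_b$ is $N+J+1-2b+e=\ell+\theta J-1$. If $L=b+1$, the exponent of $w_{b+1}$ is $N-b=\ell-1$. If $L=b$, then $J=j$ or $\ell=1$, so that $(\ell-1)(J-j)=0$. This proves the lemma.
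\end{proof}

\begin{lem}\label{projection}
For a random projection $V:\R^d\to\R^\ell$,
$$\E\sum_Q\nu(V^{-1}Q)^{1+1/\theta}\lessapprox\rho^{(\ell-1)/\theta+b}.$$
\end{lem}

\begin{proof}
Write $1/\theta=j+\beta$ with $0\le\beta<1$. Put
$$I_J(V,Q)=\int_{(V^{-1}Q)^{J+1}}w_b(X)^{1-\theta J}\,d\nu^{J+1}(X).$$
The exponent $1-\theta J$ equals $\theta\beta$ for $J=j$, and $-\theta(1-\beta)$ for $J=j+1$. We claim that
\begin{equation}\label{holder}
\nu(V^{-1}Q)^{1+1/\theta}\lesssim I_j(V,Q)^{1-\beta}I_{j+1}(V,Q)^\beta.
\end{equation}
By H\"older's inequality,
$$\nu(V^{-1}Q)^{j+2}\le\Big(\int_{(V^{-1}Q)^{j+2}}w_b^{\theta\beta}\,d\nu^{j+2}\Big)^{1-\beta}I_{j+1}(V,Q)^\beta.$$
By the Cauchy--Binet formula, some $b$ of the $j+1$ columns $x_l-x_0$ span a volume $\gtrsim\lambda_1\cdots\lambda_b$. Since $b\le j$, we may delete a column not among them. The new singular values satisfy $\lambda_i'\le\lambda_i$ and $\lambda_1'\cdots\lambda_b'\gtrsim\lambda_1\cdots\lambda_b$, so $\lambda_b'\gtrsim\lambda_b$. Hence the integral in parentheses is $\lesssim\nu(V^{-1}Q)I_j(V,Q)$, and (\ref{holder}) follows.

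If all points of $VX$ lie in one cube, then $|Vu_i|\lesssim\rho/\lambda_i$ for the left singular vectors $u_i$ of the matrix of $X$. By (\ref{smallball}), the probability of this event is
$$\lesssim\prod_{i\le b+1}\Big(\frac{\rho}{w_i(X)}\Big)^\ell\le\prod_{i\le b}\Big(\frac{\rho}{w_i(X)}\Big)^\ell\cdot\Big(\frac{\rho}{w_{b+1}(X)}\Big)^{(\ell-1)(J-j)}.$$
Sum over the $\lessapprox1$ possible values of $(w_1(X),\dots,w_{b+1}(X))$, using Lemma~\ref{simplices}. This gives $\E\sum_QI_J(V,Q)\lessapprox\rho^{\ell b+(\ell-1)(J-j)}$. By (\ref{holder}) and H\"older's inequality, the expectation in the lemma is $\lessapprox\rho^{\ell b+(\ell-1)\beta}$. Finally, $\ell b=(\ell-1)j+b$, because $\ell=1$ unless $b=j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{maximal}]
Let $t=D(a)=k+\theta$. We may assume that $F$ vanishes for $|z|>3$. Choose a Borel map $y\mapsto y^*\in B(y,\rho)$ such that $|S_\delta F(y^*)|$ is at least half the supremum over $B(y,\rho)$. Let $\mu$ be the image under this map of the measure $\operatorname{sgn}(S_\delta F(y^*))\,d\nu(y)$. The integral to be estimated is at most $2\iint F\,S_\delta^*\mu$. So it suffices to prove $\|S_\delta^*\mu\|_r\lessapprox\rho^a$, or, in case (B), $\|S_\delta^*\mu\|_2\lesssim\rho^a$.

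We have $|\mu|(Q)\lesssim\rho^t$ and $\sum_Q|\mu|(Q)\le1$. Lemma~\ref{cubes} with $\ell=d$ therefore gives
\begin{equation}\label{direct}
\|S_\delta^*\mu\|_s\lesssim\rho^{\frac1s-(d-1)(1-\frac2s)+t(1-\frac1s)},\qquad2\le s\le\infty.
\end{equation}
In particular $\|S_\delta^*\mu\|_2\lesssim\rho^{(1+t)/2}$, which settles case (B). In case (A) with $q>2$, we interpolate this with the trivial bound $\|S_\delta^*\mu\|_1\lesssim\rho$ and get the exponent $1-(1-t)/q=a$. If $q\le2$ and $k=d-1$, the exponent in (\ref{direct}) for $s=r$ is again $a$.

It remains to treat $q\le2$, $k<d-1$. Then $0<\theta<q-1$, that is, $2\le r<r_0:=1+1/\theta$. Put $N=k+1$, and take $b$, $\ell$ and $V$ as above. If $\omega'$ is uniform on $\Sp^{\ell-1}$, then $V^T\omega'$ is uniform on $\Sp^{d-1}$, and $S_\delta^*\mu(V^T\omega',z)=S_\delta^*(V\mu)(\omega',z)$. Also, $|V\mu|(Q)$ is at most the sum of $\nu(V^{-1}Q')$ over boundedly many neighbors $Q'$ of $Q$. By Lemmas \ref{cubes} and \ref{projection},
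\begin{equation}\label{critical}
\|S_\delta^*\mu\|_{r_0}^{r_0}\lessapprox\rho^{1-(\ell-1)(r_0-2)}\,\rho^{(\ell-1)(r_0-1)+b}=\rho^{k+2}.
\end{equation}
Thus the inequality $\|S_\delta^*\mu\|_s^s\lessapprox\rho^{k+1+\theta(s-1)}$ holds for $s=2$ and for $s=r_0$. By H\"older's inequality it holds for $s=r$, where the exponent equals $ra$.
\end{proof}

\section{The transform of a generic function}

Fix an integer $M\ge p+n$, so that $M>p+a_+$. Let $\Delta_v^M$ be the $M$-th forward difference with step $v$. It annihilates polynomials of degree less than $M$. Hence, if $U$ is $C^s$ at $y$ and $s\le M$, then
\begin{equation}\label{difference}
|\Delta_v^MU(\tilde y)|\lesssim(|\tilde y-y|+|v|)^s
\end{equation}
for $\tilde y$ near $y$ and small $v$. Given $a\in[a_-,a_+]$, let $k$ and $\theta$ be as in Section~2. Put $\kappa=1$ in case (A) and $\kappa=d$ in case (B), so that $\theta\le\kappa$. Let $e_*$ be the $(k+1)$-th coordinate vector of $\R^d$.

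\begin{lem}\label{test}
Let $\eps>0$ be small. For all sufficiently small $\delta$ there are a finite set $\Lambda\subset[0,1]^\kappa$ and a smooth even function $f$ with $\|f\|_q\le1$, such that
$$|\Delta_{\delta e_*}^MU_f|\ge\delta^{p+a+\eps}\quad\text{on}\quad Y=[0,1]^k\times\Lambda\times\{0\}\subset\R^d.$$
If $\theta=0$, then $\Lambda=\{0\}$. If $\theta>0$, every point of $[0,1]^\kappa$ is within $\delta^{(\theta-\eps)/\kappa}$ of $\Lambda$.
\end{lem}

\begin{proof}
Let $G(\eta,z)$ be a smooth function on $\R^d\times\R$, supported in a fixed compact set not containing the origin. Then $f(\xi)=\frac12\int_\R G(\tau\xi)|\tau|^{n+p-1}d\tau$ is smooth and even, $\|f\|_q\lesssim\|G\|_q$, and $U_f$ equals
$$U^G(y)=\iint|\ip{y}{\eta}-z|^pG(\eta,z)\,d\eta\,dz.$$
So it suffices to construct $G$. We split the vectors of $\R^d$ as $\eta=(\eta',\eta'')\in\R^k\times\R^{d-k}$, and write $\eta_*=\ip{\eta}{e_*}$.

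Take $g=g_0^{(n)}$ with $g_0\in C_c^\infty(\R)$, and put $W(s)=\int|s+v|^pg(v)\,dv$. Since $p$ is not an even integer, $\Delta_1^M|v|^p$ is not smooth at $0$, and so is not a polynomial. We can therefore choose $g_0$ with $\Delta_1^MW(0)=1$. Note that $|\Delta_1^MW(s)|\lesssim(1+|s|)^{-n}$, and that $\Delta_1^MW$ is the $n$-th derivative of a bounded function.

Choose nonzero nonnegative functions $\phi\in C_c^\infty(\R^k)$ and $\chi\in C_c^\infty(\R^{d-k})$, with $\chi$ supported in $1<\eta_*<2$. If $k=0$, omit $\phi$. For $y_0=(0,y_0'')\in[0,1]^d$ define
$$G_{y_0,\delta}(\eta,z)=\phi(\eta'/\delta)\,\chi(\eta'')\,g\Big(\frac{\ip{y_0}{\eta}-z}{\delta\eta_*}\Big).$$
A change of variables gives
\begin{equation}\label{block}
U^{G_{y_0,\delta}}(y)=\delta^{p+k+1}\,\Omega_W\Big(y',\frac{y''-y_0''}{\delta}\Big),
\end{equation}
where
$$\Omega_W(y',x)=\iint\phi(\zeta)\chi(\eta'')\,\eta_*^{p+1}\,W\Big(\frac{\ip{y'}{\zeta}+\ip{x}{\eta''}}{\eta_*}\Big)\,d\zeta\,d\eta''.$$
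Applying $\Delta_{\delta e_*}^M$ to (\ref{block}) replaces $\Omega_W$ by $\Theta:=\Omega_{\Delta_1^MW}$. If $\phi$ is supported close enough to $0$, then for $y'\in[0,1]^k$
\begin{equation}\label{theta}
\Theta(y',0)\gtrsim1,\qquad|\Theta(y',x)|\lesssim(1+|x|)^{-n}.
\end{equation}
To check the second bound, write $x=(x_*,\tilde x)$, where $x_*$ is the component along $e_*$. If $|x_*|\ge C(1+|\tilde x|)$, the argument of $\Delta_1^MW$ has size $\gtrsim|x|$. Otherwise $1+|\tilde x|\gtrsim|x|$, and for large $|x|$ we integrate by parts $n$ times in $\eta''$, in the direction $(0,\tilde x)$.

Identify $\Lambda$ with $\{0\}\times\Lambda\times\{0\}$, and let $G=\sum_{y_0\in\Lambda}\pm G_{y_0,\delta}$. The set $\Lambda$ will be $\frac12\delta^{1-\eps/\kappa}$-separated. As $n>\kappa$, it follows from (\ref{theta}) that at each point of $Y$ one term dominates the sum of all the others. So for any choice of signs
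$$|\Delta_{\delta e_*}^MU^G|\gtrsim\delta^{p+k+1}\quad\text{on }Y.$$
It remains to choose $\Lambda$ and the signs so that $\|G\|_q\lesssim\delta^{k+1-a-3\eps/4}$.

In case (A), let $\Lambda=\{0\}$ if $\theta=0$, and otherwise let $\Lambda$ consist of the multiples of $\delta^{\theta-\eps}$ in $[0,1]$. The summands of $G$ are bounded and have disjoint supports, each of measure $\lesssim\delta^{k+1}$. Hence $\|G\|_q\lesssim\delta^{(k+1-\theta)/q}=\delta^{k+1-a}$.

In case (B), pick $\lceil\delta^{-\theta}\rceil$ independent uniform points in $[0,1]^d$. A slab of width $C\delta$ contains on average $\lesssim\delta^{1-\theta}$ of them, and $\theta\ge1$. By the Chernoff bound, applied to polynomially many slightly wider slabs, with probability tending to $1$ no slab of width $C\delta$ contains more than $\delta^{1-\theta-\eps}$ of the points. With probability tending to $1$, the points are also $\frac13\delta^{(\theta-\eps)/d}$-dense in the cube. Fix such a configuration, and let $\Lambda$ be a maximal $\frac12\delta^{(\theta-\eps)/d}$-separated subset. At each $(\eta,z)$, at most $\delta^{1-\theta-\eps}$ summands of $G$ are nonzero. Take independent random signs. By Hoeffding's inequality, $|G(\eta,z)|\le\delta^{(1-\theta)/2-3\eps/4}$ except with probability $2\exp(-c\delta^{-\eps/2})$. Since $|\nabla G|\lesssim\delta^{-d-1}$, a union bound over a $\delta^{d+1}$-net gives signs with $\|G\|_\infty\lesssim\delta^{(1-\theta)/2-3\eps/4}=\delta^{1-a-3\eps/4}$.
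\end{proof}

We use the mass transference principle of Beresnevich and Velani \cite[Theorems 2 and 3]{BV} in the following form. Let $0<\theta\le\kappa$, $y_i\in[0,1]^\kappa$ and $\rho_i\to0$. If almost every point of $[0,1]^\kappa$ lies in infinitely many of the balls $B(y_i,\rho_i^{\theta/\kappa})$, then $\Hs^\theta(\limsup B(y_i,\rho_i))>0$.

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\mathcal A$ be a countable dense subset of $[a_-,a_+]$ that contains $a_+$ and all $a$ with $\theta=0$. For $a\in\mathcal A$, small rational $\eps>0$ and a positive integer $L$, consider the set of $f\in X_q$ such that
\begin{equation}\label{open}
\min_Y|\Delta_{\delta e_*}^MU_f|>\delta^{p+a+3\eps}\quad\text{for some }\delta<1/L.
\end{equation}
Here $Y=Y(a,\eps,\delta)$ is the set from Lemma~\ref{test}. The set defined by (\ref{open}) is open. It is also dense. Indeed, if $f_0$ is smooth, then so is $U_{f_0}$, because $T_p$ commutes with rotations. Hence $\Delta_{\delta e_*}^MU_{f_0}=O(\delta^M)$ on $[0,1]^d$. With $f$ from Lemma~\ref{test}, the function $f_0+\delta^\eps f$ then satisfies (\ref{open}) for all small $\delta$. So a generic $f$ satisfies (\ref{open}) for all $a\in\mathcal A$, $\eps$ and $L$. Fix such an $f$.

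We claim that for every $a\in[a_-,a_+]$,
\begin{equation}\label{positive}
\Hs^{D(a)}\{y:\gamma_f(y)\le p+a\}>0.
\end{equation}
If $\theta=0$, then $Y=[0,1]^k\times\{0\}$ does not depend on $\delta$ or $\eps$. By (\ref{difference}) and (\ref{open}), $\gamma_f\le p+a$ on $Y$, which gives (\ref{positive}).

If $\theta>0$, choose $a_i\in\mathcal A$ with $a_i\ge a$ and $a_i\to a$, having the same $k$ and $\kappa$ as $a$. Then $\theta_i\to\theta$. Choose $\eps_i\to0$ and $\delta_i\to0$ for which (\ref{open}) holds, and let $\Lambda_i$ be the corresponding finite sets. Define $\rho_i$ by $\rho_i^\theta=\delta_i^{\theta_i-\eps_i}$, so that $\rho_i=\delta_i^{1+o(1)}$. Put
$$E=\limsup_i\bigcup_{y\in\Lambda_i}B(y,\rho_i).$$
For each $i$, the closed balls of radius $\rho_i^{\theta/\kappa}$ about $\Lambda_i$ cover $[0,1]^\kappa$. Therefore $\Hs^\theta(E)>0$. By Frostman's lemma, $E'=[0,1]^k\times E\times\{0\}$ has positive $\Hs^{k+\theta}$ measure. If $U_f$ is $C^s$ at a point of $E'$ and $s\le M$, then (\ref{difference}) and (\ref{open}) give $\delta_i^{p+a_i+3\eps_i}\lesssim(\rho_i+\delta_i)^s$ for infinitely many $i$. Thus $s\le p+a$, and (\ref{positive}) is proved.

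Since $D$ is strictly increasing, (\ref{upper}) shows that $\{\gamma_f<p+a\}$ is a countable union of sets of dimension less than $D(a)$, or is empty. It is therefore $\Hs^{D(a)}$-null. By (\ref{positive}) and (\ref{upper}), the set $\{\gamma_f=p+a\}$ is nonempty and has dimension $D(a)$.

For $a=a_+$ we have $\theta=\kappa$ and $k+\kappa=d$, so $E'$ contains $[0,1]^d$. Applying this to finitely many rotations of $f$, we see that $\gamma_f\le p+a_+$ on the whole sphere for generic $f$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{integer}]
We have $\{\gamma_f<m\}\subset Z_m(f)\subset\{\gamma_f\le m\}$. So Theorem~\ref{main} gives (iii) and the upper bound in (ii). It also gives the lower bound in (ii) when $a>a_-$ and $D$ is left-continuous at $a$. In every remaining case of (ii) we have $1<q<\infty$ and $\theta=0$, that is, $m=p+(k+1)/r$ and $D(a)=k$.

Let $Y=[0,1]^k\times\{0\}$, and let $\partial_*$ denote differentiation along $e_*$. As $|v|^p$ is not a polynomial, we can choose $g$ in the proof of Lemma~\ref{test} so that $W^{(m)}(0)=1$. If $\phi$ is supported close enough to $0$, then (\ref{block}) gives
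$$\partial_*^mU^{G_{0,\delta}}\gtrsim\delta^{p+k+1-m}=\delta^{(k+1)/q}\quad\text{on }Y.$$
Put $G=\sum_{i=1}^I2^{i(k+1)/q}G_{0,2^{-i}}$. Then $\partial_*^mU^G\gtrsim I$ on $Y$. On the other hand, $G_{0,\delta}$ is supported where $|\eta'|+|z|\lesssim\delta$. Hence
$$|G|\lesssim(|\eta'|+|z|+2^{-I})^{-(k+1)/q},\qquad\|G\|_q\lesssim I^{1/q}.$$
Since $q>1$, there are smooth even $f$ of arbitrarily small norm with $\min_Y\partial_*^mU_f$ arbitrarily large. Consequently, for each $L$, the open set of $f\in X_q$ such that $\min_Y|\tau^{-m}\Delta_{\tau e_*}^mU_f|>L$ for some $\tau\in(0,1/L)$ is dense. If $f$ lies in all these sets, then $U_f$ is not $m$ times differentiable at any point of the $k$-dimensional set $Y$.
\end{proof}

\section{Application to curvature and convexity}

Let $p\ge1$, and let $f\in L^q(\Sn)$ be nonnegative and not zero. Then $h=(T_pf)^{1/p}$ is the support function of an origin-symmetric convex body $K$. If $h$ is twice differentiable at $u\in\Sn$, the principal radii of curvature of $K$ at the normal $u$ are the eigenvalues of $d^2h_u$ on $u^\perp$. The body is of class $C^2_+$ if $h\in C^2(\R^n\setminus\{0\})$ and all these radii are positive \cite[Section 2.5]{Schneider}. Let $Z(K)$ be the set of $u\in\Sn$ at which $h$ is not twice differentiable. The case $q=\infty$ of part (i) below is Theorem~3.1 of \cite{Lonke}.

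\begin{thrm}\label{curvature}
Let $p\ge1$ not be an even integer, and let $f$ and $K$ be as above.

{\rm(i)} If $p>1+1/q$, then $K$ is of class $C^2_+$.

{\rm(ii)} If $p\le1+1/q$ and $q<\infty$, then $\dim Z(K)\le D(2-p)$. For some $f\ge1$ in $X_q$, the set $Z(K)$ is nonempty and has dimension $D(2-p)$.

{\rm(iii)} If $p>1$, all principal radii of curvature of $K$ are positive at every $u\notin Z(K)$.
\end{thrm}

\begin{proof}
Put $H=T_pf$. As $H>0$ away from the origin, $Z(K)=Z_2(f)$.

We begin with (iii). Let $u\notin Z(K)$ and $v\ne0$. The second differences of $|t|^p$ are nonnegative, so Fatou's lemma gives
$$d^2H_u(v,v)\ge p(p-1)\int_{\Sn}|\ip{u}{\xi}|^{p-2}\ip{v}{\xi}^2f(\xi)\,d\xi>0.$$
Now let $v\in u^\perp$ be nonzero. Since $dH_u(u)=pH(u)>0$, there is $c$ such that $v'=v-cu$ satisfies $dH_u(v')=0$. By the homogeneity of $h$ and the chain rule,
$$d^2h_u(v,v)=d^2h_u(v',v')=\frac1pH(u)^{\frac1p-1}d^2H_u(v',v')>0.$$

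The condition $p>1+1/q$ is the same as $2-p<a_-$. So (i) follows from (iii) and Theorem~\ref{integer}(i).

Under the hypotheses of (ii) we have $a_-\le2-p\le1\le a_+$ and $p\ne2$, so Theorem~\ref{integer}(ii) applies with $m=2$. It gives the upper bound, and also some $f\in X_q$ with $Z_2(f)$ nonempty and of dimension $D(2-p)$. Write $f=(1+f_+)-(1+f_-)$, where $f_\pm$ are the positive and negative parts of $f$. Then $Z_2(f)\subset Z_2(1+f_+)\cup Z_2(1+f_-)$, so one of the functions $1+f_\pm$ has the required property.
\end{proof}

\noindent{\bf Remark}\quad For $p=1$ the body $K$ is a zonoid with generating density in $L^q$, and the largest possible dimension of $Z(K)$ is $D(1)$. This equals $1$ for $2\le q<\infty$, in every dimension $n$. For $n\ge4$ it equals $3-q$ when $3/2<q\le2$, and it jumps to $2$ at $q=3/2$.

\end{document}
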